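\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\mE{\mathcal{E}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cof}{{\rm cof}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Scalar curvature rigidity along the Ricci flow]
{Scalar curvature rigidity of three-spheres\\ along the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_t$ be the Ricci flow on $S^3$ starting from a convex hypersurface of
$\mathbb R^4$, and let $k_t$ be its scalar curvature. Fix $t>0$ and let
$f:M\to (S^3,g_t)$ be an area non-increasing map of nonzero degree from a closed
connected oriented Riemannian three-manifold. We show that if the scalar curvature
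of $M$ is at least $k_t\circ f$, then $f$ is an isometry. In general $g_t$ is not the
metric of a hypersurface of $\mathbb R^4$, even locally. For these metrics and their
products, this confirms Gromov's expectation that the Goette--Semmelmann theorem
needs no hypothesis on the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map $f:M\to N$ between Riemannian manifolds is \emph{area non-increasing} if
$|{\rm d}f(v)\wedge {\rm d}f(w)|\leq |v\wedge w|$ for all $x\in M$ and $v,w\in T_xM$.
Denote the scalar curvatures by $k^{TM}$ and $k^{TN}$. We call a closed simply
connected spin Riemannian manifold $N$ \emph{area rigid} if the following holds.
Whenever $M$ is closed, connected and spin, $\dim M=\dim N$, and $f:M\to N$ is an
area non-increasing map of nonzero degree with
\begin{equation}\label{1.1}
k^{TM}\geq k^{TN}\circ f,
\end{equation}
the map $f$ is an isometry.

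Llarull \cite{Ll} proved that round spheres of dimension at least three are area
rigid. Goette and Semmelmann \cite{GS} extended this to manifolds with nonnegative
curvature operator, $0<\Ric<k^{TN}/2$, and nonzero Euler characteristic. They also
have results comparing metrics on a fixed odd dimensional manifold, see
\cite[Example 2.3]{GS}. The Euler characteristic enters as the index of a twisted
Dirac operator. Gromov suggests in \cite{G23} that the hypothesis on it is
unnecessary, and he points out the case of odd dimensional spheres in
\cite[\S 4]{G18}.

Li, Su and Wang \cite{LSW} replaced the index by the spectral flow along a loop of
connections. In this way they treated odd dimensional strictly convex hypersurfaces
of Euclidean space. Products involving such hypersurfaces were treated by
Lockman--Zeidler \cite{LZ} and Frenck--Schick--Sch\"onlinner \cite{FSS}, compact
semisimple Lie groups by Sun--Sun \cite{SS}, and compact symmetric spaces by
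Cecchini--Lockman--Tony--Zeidler \cite{CLTZ}. In these works the loops are written
down explicitly, from a Gauss map or from a transitive group action. We show here
that in dimension three a loop can be carried along the Ricci flow, to metrics which
need have neither.

\begin{thm}\label{th1}
Let $N\subset\mathbb R^4$ be a smooth closed convex hypersurface, and let $g_t$,
$0\leq t<T$, be the Ricci flow starting from the induced metric. Then $(N,g_t)$ is
area rigid for every $t\in(0,T)$.
\end{thm}

Oriented three-manifolds are spin, so the spin condition on $M$ is no restriction
here. Theorem \ref{th1} is a special case of an intrinsic statement. For the curvature
$F$ of a unitary connection, write $c(F)=\sum_{i<j}c(e_i)c(e_j)\otimes F(e_i,e_j)$,
where $c(\cdot)$ is the Clifford action and $\{e_i\}$ is an orthonormal frame. We use
$\|\cdot\|$ for the pointwise operator norm.

\begin{defn}\label{def}
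Let $N$ be diffeomorphic to $S^3$. A \emph{Llarull loop} on $(N,g)$ is a Hermitian
vector bundle $\mE\to N\times S^1$, together with a smooth family of unitary
connections $\nabla^u$ on $\mE|_{N\times\{u\}}$ with curvatures $F^u$, such that
\begin{equation}\label{1.2}
\big\langle {\rm ch}(\mE),[N\times S^1]\big\rangle\neq0
\qquad\text{and}\qquad
\|c(F^u)\|\leq \frac{k^{TN}}4\quad\text{for all }u\in S^1 .
\end{equation}
\end{defn}

\begin{thm}\label{th2}
Let $g_t$, $0\leq t<T$, be a Ricci flow on $N\cong S^3$. Assume that $g_0$ has
nonnegative sectional curvature and carries a Llarull loop. Then every $g_t$ carries a
Llarull loop, and $(N,g_t)$ is area rigid for $t>0$. More generally, every finite
Riemannian product of positive time slices of such flows is area rigid.
\end{thm}

\begin{rem}\label{rem1}
Theorem \ref{th1} does not reduce to the theorem for convex hypersurfaces. In
Section 6 we give initial hypersurfaces for which, at all small positive times, $g_t$
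admits no local isometric immersion into $\mathbb R^4$ near a certain point. The ratio
of the largest to the smallest sectional curvature in these examples can be
arbitrarily large.
\end{rem}

\begin{rem}
Our results answer Gromov's question only in part. We do not prove that every
positively curved metric on $S^3$ is area rigid. The main estimate also uses that each
factor of the target has dimension three.
\end{rem}

The proof goes as follows. We evolve each connection of the loop by the Yang--Mills
flow of the moving metric $g_t$. The endomorphism $k_t/4+c(F)$ of the Lichnerowicz
formula then satisfies a heat equation. Its reaction term is a sum of squares, up to a
term that vanishes on the kernel of this endomorphism. Together with a companion
equation for $k_t/4-c(F)$, this shows that the inequality in (\ref{1.2}) is preserved.
In particular the Yang--Mills flow lives as long as the Ricci flow. The topological
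condition in (\ref{1.2}) produces a harmonic spinor on $M$ for some connection in the
loop, and the vanishing of the squares forces $f$ to be an isometry.

The initial loop is that of \cite{LSW}, and the maximum principle is Hamilton's
\cite{H86}. Geometric flows were applied to Llarull's theorem by Lee and Tam \cite{LT},
in order to handle Lipschitz maps. A coupled Ricci--Yang--Mills flow was studied by
Streets \cite{Str} and Young \cite{Y}. In their flow the connection acts back on the
metric, while here it does not.

Section 2 contains the linear algebra. In Section 3 we recall the initial loop and the
Yang--Mills flow. Section 4 proves the curvature estimate, and Section 5 proves
Theorems \ref{th1} and \ref{th2}. Section 6 gives the examples of Remark \ref{rem1}.

\section{The curvature endomorphism in dimension three}

Let $\{\epsilon_1,\epsilon_2,\epsilon_3\}$ be an oriented orthonormal basis of
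$\mathbb R^3$, and let $S_3\cong\mathbb C^2$ be the spinor space, with
$c(v)^2=-|v|^2$. Let $W$ be a Hermitian vector space, and let $F$ be a two-form on
$\mathbb R^3$ with values in the skew-Hermitian endomorphisms of $W$. For each cyclic
permutation $(a,b,d)$ of $(1,2,3)$, set
$$
\sigma_a=-\sqrt{-1}\,c(\epsilon_b)c(\epsilon_d),\qquad
B_a=\sqrt{-1}\,F(\epsilon_b,\epsilon_d).
$$
We regard these as Hermitian endomorphisms of $S_3\otimes W$. The $\sigma$'s commute
with the $B$'s, and
\begin{equation}\label{2.1}
\sigma_a^2=1,\qquad \sigma_a\sigma_b=-\sigma_b\sigma_a=-\sqrt{-1}\,\sigma_d .
\end{equation}

Put $X=c(F)=\sum_a\sigma_aB_a$ and $P=\sum_aB_a^2$. By (\ref{2.1}),
\begin{equation}\label{2.2}
X^2=P-\sqrt{-1}\sum_{(a,b,d)}\sigma_a[B_b,B_d],
\end{equation}
where the sum is over the cyclic permutations. Conjugation by $\sigma_a$ fixes
$\sigma_a$ and changes the signs of the other two. Hence
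$4P=X^2+\sum_a\sigma_aX^2\sigma_a$, and so
\begin{equation}\label{2.3}
0\leq P\leq\|X\|^2 .
\end{equation}

For a real symmetric matrix $G=(G_{ab})$, set $G_a=\sum_bG_{ab}\sigma_b$. Then
$\sum_aG_a^2=|G|^2$, where $|G|^2=\sum_{a,b}G_{ab}^2$.

\begin{lemma}\label{le1}
Let $V$ be a Euclidean space of dimension at least three, let $S$ be a Hermitian
Clifford module over $V$, and let $L:V\to\mathbb R^3$ be linear and area
non-increasing. Assume that $\|X\|\leq\kappa$.
\begin{enumerate}
\item[(i)] On $S\otimes W$ one has $\|c(L^*F)\|\leq\kappa$.
\item[(ii)] Suppose that there is a positive definite $G$ with $\tr\, G=2\kappa$ such
that, for $\psi\in S_3\otimes W$,
\begin{equation}\label{2.4}
X\psi=-\kappa\psi\quad\Longrightarrow\quad
B_a\psi=-\tfrac12G_a\psi\quad(a=1,2,3).
\end{equation}
If $\kappa+c(L^*F)$ has a nonzero kernel, then $LL^*={\rm Id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
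The hypotheses do not depend on the oriented orthonormal basis of $\mathbb R^3$.
Choose this basis, and an orthonormal basis $\{e_i\}$ of $V$, so that
$Le_a=\mu_a\epsilon_a$ with $\mu_a\geq0$ for $a\leq3$, and $Le_i=0$ for $i>3$. Then
$\nu_a:=\mu_b\mu_d\in[0,1]$.

The operators $-\sqrt{-1}c(e_b)c(e_d)$ on $S$ satisfy (\ref{2.1}). Under their action
$S$ is therefore an orthogonal sum of copies of $S_3$. Thus $c(L^*F)$ is a direct sum
of copies of
$$
X_\nu=\sum_a\nu_a\sigma_aB_a=\sum_{s\in\{\pm1\}^3}p_sX_s,
$$
where $X_s=\sum_as_a\sigma_aB_a$ and $p_s=\prod_a\frac12(1+s_a\nu_a)$. The $p_s$ are
nonnegative and sum to $1$. Each $X_s$ is conjugate to $\pm X$ by $1$ or by one of the
$\sigma_a$. This proves (i).

For (ii), let $X_\nu\psi=-\kappa\psi$ with $|\psi|=1$. Since $p_{(1,1,1)}>0$ and
$X_s\geq-\kappa$ for all $s$, we have $X\psi=-\kappa\psi$. By (\ref{2.1}) and
(\ref{2.4}),
$$
\langle\sigma_aB_a\psi,\psi\rangle
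=-\tfrac12{\rm Re}\langle G_a\psi,\sigma_a\psi\rangle=-\tfrac12G_{aa}.
$$
Hence $\sum_a\nu_aG_{aa}=2\kappa=\sum_aG_{aa}$. As $G_{aa}>0$, all the $\nu_a$ equal
$1$, and so do all the $\mu_a$.
\end{proof}

\section{Loops of connections and the Yang--Mills flow}

\subsection{The loop of a convex hypersurface}

The following is the construction of \cite{LSW} in dimension three.

\begin{prop}\label{p1}
A smooth closed convex hypersurface $N\subset\mathbb R^4$ carries a Llarull loop of
rank two.
\end{prop}

\begin{proof}
Identify the unit sphere of $\mathbb R^4$ with the unit quaternions, that is, with
${\rm SU}(2)$. Let $\gamma:N\to{\rm SU}(2)$ be the Gauss map and let
$\omega=\gamma^{-1}{\rm d}\gamma$. On $N\times\mathbb C^2$ the connection
${\rm d}+u\omega$, $0\leq u\leq1$, has curvature
$$
F^u(v,w)=-u(1-u)[\omega(v),\omega(w)].
$$
Let $\{e_a\}$ be a principal frame, with principal curvatures $\lambda_a\geq0$. Then
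$\omega(e_a)=\lambda_aq_a$ for orthonormal imaginary quaternions $q_a$. Thus
$\|F^u(e_a,e_b)\|=2u(1-u)\lambda_a\lambda_b$ for $a\neq b$, and the Gauss equation
gives
$$
\|c(F^u)\|\leq2u(1-u)\sum_{a<b}\lambda_a\lambda_b=u(1-u)k^{TN}\leq\frac{k^{TN}}4 .
$$

We have ${\rm d}+\omega=\gamma^{-1}\circ{\rm d}\circ\gamma$. Reparametrize the path so
that it is constant near its ends, and identify the ends by $\gamma$. This gives a
smooth family on the bundle $\mE\to N\times S^1$ with clutching map $\gamma$. For this
bundle $\langle{\rm ch}(\mE),[N\times S^1]\rangle=\pm\deg(\gamma)=\pm1$.
\end{proof}

\subsection{The Yang--Mills flow of a moving metric}

Let $g_t$, $0\leq t<T$, be a smooth family of metrics on a closed manifold $N$, and
let $E\to N$ be a Hermitian vector bundle. We consider unitary connections $\nabla_t$
on $E$, with curvatures $F_t$, that satisfy
\begin{equation}\label{3.1}
\partial_t\nabla_t=-({\rm d}^{\nabla_t})^*F_t .
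\end{equation}
The adjoint is taken with respect to $g_t$. The next facts are standard for a fixed
metric (cf.\ \cite[Chapter 6]{DK}, \cite{St}). We indicate why the dependence on $t$
changes nothing.

\begin{lemma}\label{le2}
For each smooth initial connection, (\ref{3.1}) has a unique smooth solution on a
maximal interval $[0,\tau)$. On compact subintervals it depends smoothly on the initial
connection. If $\tau<T$, then $|F_t|$ is unbounded on $N\times[0,\tau)$.
\end{lemma}

\begin{proof}
Write $\nabla_t=\nabla'_t+\alpha$ for a smooth reference family $\nabla'_t$. Adding
$-{\rm d}^{\nabla_t}({\rm d}^{\nabla_t})^*\alpha$ to the right side of (\ref{3.1})
gives a semilinear system for $\alpha$, whose leading part is the heat operator of
$g_t$. Its solutions correspond to those of (\ref{3.1}) under time dependent gauge
transformations. These are found from an ordinary differential equation in one
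direction and from a semilinear heat equation in the other. This gives short time
existence and uniqueness.

If $\nabla'_t$ is itself a solution of (\ref{3.1}), then $\alpha=0$ solves the
parabolic system. The implicit function theorem at this solution gives smooth
dependence on compact time intervals.

Finally, differentiating the curvature gives, for $j\geq0$,
$$
(\partial_t-\Delta)\nabla^jF=\sum_{i=0}^j
\big(\nabla^iF*\nabla^{j-i}F+\nabla^i{\rm Rm}*\nabla^{j-i}F\big).
$$
By the Bernstein argument, a bound on $|F|$ gives bounds on all $|\nabla^jF|$ away
from the initial time, on time intervals where $g_t$ is smoothly controlled. If
$\tau<T$ and $|F|$ were bounded, then by (\ref{3.1}) the connections would converge
smoothly as $t\to\tau$. The solution would then extend past $\tau$.
\end{proof}

\section{The curvature estimate along the Ricci flow}

In this section $N$ is a closed spin three-manifold, $\partial_tg_t=-2\Ric$, and
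$\nabla_t$ solves (\ref{3.1}). Let $k$ be the scalar curvature of $g_t$, and set
$$
\kappa=\frac k4,\qquad G=\frac k2\,g_t-\Ric .
$$
For a unit vector $v$, the number $G(v,v)$ is the sectional curvature of $v^\perp$. We
have $\tr\,G=2\kappa$ and $|\Ric|^2=4\kappa^2+|G|^2$. Hamilton's equation
$(\partial_t-\Delta)k=2|\Ric|^2$ from \cite{H82} becomes
\begin{equation}\label{4.1}
(\partial_t-\Delta)\kappa=2\kappa^2+\tfrac12|G|^2 .
\end{equation}

We use Uhlenbeck's trick (cf.\ \cite{H86}) and evolve orthonormal frames by
$\partial_te_a=\Ric(e_a)$. This identifies the frame bundles, and hence the spinor
bundles, of all the $g_t$. The operators $\sigma_a$ are then independent of $t$. So
$X=c(F_t)$ is a time dependent Hermitian endomorphism of a fixed bundle
$S(TN)\otimes E$. We denote by $\Delta$ the trace of the second covariant derivative
at time $t$, and we keep the notation $B_a$, $G_a$, $P$ of Section 2.

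\begin{prop}\label{p2}
One has
\begin{align}
(\partial_t-\Delta)(\kappa+X)&=2\sum_a\big(B_a+\tfrac12G_a\big)^2
+2(\kappa^2-X^2),\label{4.2}\\
(\partial_t-\Delta)(\kappa-X)&=2\sum_a\big(B_a-\tfrac12G_a\big)^2
+4(\kappa^2-P)-2(\kappa^2-X^2).\label{4.3}
\end{align}
\end{prop}

\begin{proof}
We sum over repeated indices. By (\ref{3.1}),
$$
(\partial_tF)_{ij}=\nabla_i\nabla_lF_{lj}-\nabla_j\nabla_lF_{li}.
$$
Commuting derivatives and using the Bianchi identity gives
$$
(\partial_tF)_{ij}=(\Delta F)_{ij}+2[F_{il},F_{lj}]-(\mathcal RF)_{ij},
$$
where $\mathcal R$ is the Weitzenb\"ock curvature operator on two-forms. Under the
Hodge star, $\mathcal R$ corresponds to $\Ric$ on one-forms.

The motion of the frame adds $F(\Ric\,e_i,e_j)+F(e_i,\Ric\,e_j)$. Under the Hodge star
this corresponds to $k-\Ric$. The linear terms thus add up to $k-2\Ric=2G$. Moreover
$[F_{1l},F_{l2}]=[F_{13},F_{32}]=[B_1,B_2]$, and similarly for the other components.
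Therefore, for cyclic $(a,b,d)$,
$$
\big((\partial_t-\Delta)B\big)_a=2\sum_lG_{al}B_l+2\sqrt{-1}\,[B_b,B_d].
$$

Multiply by $\sigma_a$ and sum over $a$. The Clifford action is parallel, so
(\ref{2.2}) gives
\begin{equation}\label{4.4}
(\partial_t-\Delta)X=2\sum_aG_aB_a+2P-2X^2 .
\end{equation}
Since $G_a$ commutes with $B_a$,
$$
2\sum_a\big(B_a\pm\tfrac12G_a\big)^2=2P\pm2\sum_aG_aB_a+\tfrac12|G|^2 .
$$
The sum and the difference of (\ref{4.1}) and (\ref{4.4}) are now (\ref{4.2}) and
(\ref{4.3}).
\end{proof}

\begin{prop}\label{p3}
Assume that $\|X\|\leq\kappa$ at $t=0$. Then the solution of (\ref{3.1}) exists on all
of $[0,T)$ and satisfies $\|X\|\leq\kappa$ there. Moreover, (\ref{2.4}) holds at every
point of $N\times(0,T)$.
\end{prop}

\begin{proof}
We start with the usual null vector observation. Let $Y$ be a Hermitian endomorphism
field with $Y\geq0$ for $t\leq t_0$, where $t_0>0$. Suppose that $Y\psi=0$ at
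$(x_0,t_0)$. Extend $\psi$ to a time independent local section with $\nabla\psi=0$ at
$(x_0,t_0)$. The function $\langle Y\psi,\psi\rangle$ is nonnegative for $t\leq t_0$
and vanishes at $(x_0,t_0)$. When we apply $\partial_t-\Delta$ at this point, the terms
containing derivatives of $\psi$ drop out. Hence
\begin{equation}\label{4.5}
\big\langle((\partial_t-\Delta)Y)\psi,\psi\big\rangle\leq0
\quad\text{at }(x_0,t_0).
\end{equation}

Let $[0,\tau)$ be the maximal interval of existence and fix $t_1<\tau$. Choose
$C>4\max_{N\times[0,t_1]}|\kappa|+2$. Let $\delta=\varepsilon e^{Ct}$, with
$\varepsilon>0$ so small that $\delta\leq1$ on $[0,t_1]$. We claim that
$\|X\|<\kappa+\delta$ on $N\times[0,t_1]$.

If not, there is a first time $t_0>0$ at which $\|X\|=\kappa+\delta$ at some point
$x_0$. For one choice of sign, $Y=\kappa+\delta\pm X$ has a unit null vector $\psi$
there. Then $X^2\psi=(\kappa+\delta)^2\psi$, and
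$\langle P\psi,\psi\rangle\leq(\kappa+\delta)^2$ by (\ref{2.3}). For either sign,
Proposition \ref{p2} gives
$$
\big\langle((\partial_t-\Delta)Y)\psi,\psi\big\rangle
\geq C\delta-2\big((\kappa+\delta)^2-\kappa^2\big)
=\delta(C-4\kappa-2\delta)>0 .
$$
This contradicts (\ref{4.5}) and proves the claim.

Letting $\varepsilon\to0$ and $t_1\to\tau$, we get $\|X\|\leq\kappa$ on $[0,\tau)$. By
(\ref{2.3}) this bounds $F_t$ in terms of $\kappa$. So $\tau=T$ by Lemma \ref{le2}.

Finally, let $X\psi=-\kappa\psi$ at a point with $t>0$. Applying (\ref{4.5}) to
$Y=\kappa+X$ and using (\ref{4.2}), we find
$\sum_a|(B_a+\frac12G_a)\psi|^2\leq0$. This is (\ref{2.4}).
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

A convex hypersurface has nonnegative sectional curvature. By Proposition \ref{p1},
Theorem \ref{th1} therefore follows from Theorem \ref{th2}, which we now prove.

Let $(\mE,\nabla^u)$ be a Llarull loop for $g_0$, and evolve each $\nabla^u$ by
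(\ref{3.1}). By Proposition \ref{p3}, the solutions exist on $[0,T)$ and satisfy the
inequality in (\ref{1.2}). By Lemma \ref{le2}, at each time they form a smooth family
on the same bundle $\mE$. Thus every $g_t$ carries a Llarull loop.

By Hamilton's theorem \cite{H86}, a Ricci flow on a closed three-manifold preserves
nonnegative sectional curvature. The curvature is moreover positive for $t>0$, unless
the flow is flat or locally a product. Neither exception can occur on $S^3$. So $G>0$
for $t>0$. By Proposition \ref{p3}, every connection of the evolved loop then satisfies
the hypotheses of Lemma \ref{le1}(ii) at every point.

Now let $N_1,\dots,N_r$ be positive time slices of flows as in Theorem \ref{th2}, with
evolved loops $(\mE_j,\nabla_j^{u})$. Let $N=N_1\times\dots\times N_r$, and let $M$ be
a closed connected spin manifold of dimension $3r$. Let $f=(f_1,\dots,f_r):M\to N$ be an
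area non-increasing map of nonzero degree satisfying (\ref{1.1}). Each $f_j$ is then
area non-increasing.

\subsection{A harmonic spinor}

As in \cite{SS}, we apply the index theorem on the product of $M$ with a large torus.
Let $Z=M\times(S^1)^r$, a closed spin manifold of dimension $4r$. Define
$h_j:Z\to N_j\times S^1$ by $h_j(x,u)=(f_j(x),u_j)$, and set
$\mathcal V=\bigotimes_jh_j^*\mE_j$. The loops give $\mathcal V$ a unitary connection
in the directions of $M$. Extend it to a unitary connection on $Z$, with curvature
$F^{\mathcal V}$.

Since $H^2(N_j\times S^1;\mathbb R)=0$, the class ${\rm ch}(\mE_j)$ is the sum of the
rank and $m_j$ times the orientation class, with $m_j\neq0$. A term of
$\widehat A(TM){\rm ch}(\mathcal V)$ can have nonzero integral over $Z$ only if it
involves all $r$ circles. By the Atiyah--Singer index theorem (cf.\ \cite{LM}), the
Dirac operator $D$ of $Z$ twisted by $\mathcal V$ satisfies
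\begin{equation}\label{5.1}
{\rm ind}(D_+)=\pm\deg(f)\,m_1\cdots m_r\neq0 .
\end{equation}

Give $Z$ the metric $g^{TM}\oplus\rho^2\sum_j{\rm d}u_j^2$. Then $D=D'+\rho^{-1}D''$,
where $D'$ differentiates along $M$ and $D''$ along the torus. Both are formally
self-adjoint and independent of $\rho$. With $\{e_i\}$ an orthonormal frame of $M$, and
the Clifford action taken for $\rho=1$,
$$
D^2=(D')^2+\rho^{-2}(D'')^2
+\rho^{-1}\sum_{i,j}c(e_i)c(\partial_{u_j})F^{\mathcal V}(e_i,\partial_{u_j}).
$$

Let $D_u$ be the restriction of $D'$ to $M\times\{u\}$. If every $D_u$ were invertible,
then $(D')^2$ would have a positive lower bound, by compactness of the torus. So $D$
would be invertible for large $\rho$, contrary to (\ref{5.1}). Hence $D_u\psi=0$ for
some $u$ and some $\psi\neq0$.

\subsection{The equality case}

Let $F_j$ be the curvature of $\nabla_j^{u_j}$, and set
$$
Y_j=\tfrac14\,k^{TN_j}\circ f_j+c(f_j^*F_j).
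$$
By Lemma \ref{le1}(i), $Y_j\geq0$. The Lichnerowicz formula gives
$$
0=\int_M\Big(|\nabla\psi|^2+\tfrac14\big(k^{TM}-k^{TN}\circ f\big)|\psi|^2
+\sum_{j=1}^r\langle Y_j\psi,\psi\rangle\Big).
$$
Every term is nonnegative, so every term vanishes. Thus $\psi$ is parallel and nowhere
zero, and $Y_j\psi=0$ for all $j$. By Lemma \ref{le1}(ii), each $f_j$ is a Riemannian
submersion.

Fix $x\in M$ and let $H_j=(\ker{\rm d}f_j)^\perp\subset T_xM$. For orthonormal
$v,w\in H_j$, the Gram matrix of ${\rm d}f(v),{\rm d}f(w)$ is $I+\Gamma$. Here
$\Gamma\geq0$ is the Gram matrix of their components in the other factors. The area
condition says that $\det(I+\Gamma)\leq1$, so $\Gamma=0$. Hence
$H_j\subset\ker{\rm d}f_i=H_i^\perp$ for $i\neq j$.

As $\dim M=3r$, we get an orthogonal decomposition $T_xM=\bigoplus_jH_j$, and
${\rm d}f_x$ is an isometry. So $f$ is a Riemannian covering. Since $N$ is simply
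connected, $f$ is an isometry. This proves Theorem \ref{th2}. \qed

\section{The flow does not preserve hypersurfaces}

\begin{prop}\label{p4}
There are a smooth closed hypersurface $N\subset\mathbb R^4$ with positive principal
curvatures and a point $p\in N$ with the following property. For all sufficiently small
$t>0$, no neighborhood of $p$ in $(N,g_t)$ admits a smooth isometric immersion into
$\mathbb R^4$.
\end{prop}

\begin{proof}
Let $\cof(A)$ be the cofactor matrix of a symmetric $3\times3$ matrix $A$. It is
quadratic in $A$. Its derivative $\Lambda_A$ at $A$ is invertible when $A>0$, and
$$
\Lambda_I(Y)=(\tr\,Y)I-Y,\qquad \Lambda_I^{-1}(Y)=\tfrac12(\tr\,Y)I-Y .
$$
For a hypersurface with shape operator $A$, the Gauss equation reads $G=\cof(A)$. When
$G>0$, its only solutions are $\pm(\det G)^{1/2}G^{-1}$.

Along the Ricci flow, define $A=(\det G)^{1/2}G^{-1}$ and
$$
C_{ijl}=({\rm d}^\nabla A)_{ijl}=\nabla_iA_{jl}-\nabla_jA_{il}.
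$$
By the Codazzi equation, $C$ vanishes wherever $g_t$ is locally the metric of a
hypersurface. In particular $C=0$ at $t=0$. It is therefore enough to arrange that
$\partial_tC\neq0$ at $(p,0)$.

By \cite{H82}, $(\partial_t-\Delta)G$ is quadratic in $G$. Substituting $G=\cof(A)$, we
get
$$
\partial_tA=\Delta A+Q+(\text{a function of }A),\qquad
Q=2\Lambda_A^{-1}\sum_l\cof(\nabla_lA).
$$
At $t=0$, Simons' identity says that $\Delta A-\nabla^2\tr A$ is a polynomial in $A$.
By the Ricci identity, ${\rm d}^\nabla\nabla^2\tr A$ is a function of $A$ and
$\nabla A$. So is the time derivative of the Levi-Civita connection. Hence
\begin{equation}\label{6.1}
\partial_tC|_{t=0}={\rm d}^\nabla Q+(\text{a function of }A\text{ and }\nabla A).
\end{equation}

Let $N$ be given near $p=0$ as the graph of
$$
\tfrac12|x|^2+\tfrac16x_1^3+\tfrac s4x_1^2x_2^2,\qquad s\in\mathbb R .
$$
At $p$ we have $A=I$, $\nabla_1A={\rm diag}(1,0,0)$ and $\nabla_2A=\nabla_3A=0$, for
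all $s$. The tensor $\nabla^2A(p)$ is affine in $s$. Its coefficient of $s$ has entry
$1$ at the permutations of $(1,1,2,2)$, and $0$ elsewhere.

It follows that the coefficient of $s$ in $\nabla_i\sum_l\cof(\nabla_lA)$ at $p$ is
$\delta_{i1}{\rm diag}(0,0,1)$. The coefficient of $s$ in $\nabla_iQ$ is therefore
$\delta_{i1}{\rm diag}(1,1,-1)$. By (\ref{6.1}),
$$
\partial_tC_{122}(p,0)=s+(\text{a constant independent of }s).
$$
Choose $s$ so that this is nonzero.

To close up the hypersurface, take any ellipsoid of revolution, scaled so that $A=I$ at
one of its poles. As a graph near this pole, it differs from the graph above by
$O(|x|^3)$. Add this difference to the ellipsoid, cut off at a small scale. The result
is a $C^2$-small perturbation of the ellipsoid with the required germ at $p$.
\end{proof}

Taking the ellipsoid very elongated gives the last assertion of Remark \ref{rem1}.

\end{document}
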